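\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sing}{\operatorname{sing}}

\begin{document}

\title[Ancient cylindrical flows and avoidance]{Ancient asymptotically cylindrical flows and the avoidance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Choi, Haslhofer, Hershkovits and White that for $n\geq 3$ the round shrinking cylinder, the bowl soliton and the ancient oval are the only ancient unit-regular integral Brakke flows in $\RR^{n+1}$ with an $S^{n-1}\times\RR$ blowdown. Earlier proofs expand the flow in eigenfunctions on the cylinder and distinguish cases according to the dominant mode. We instead compare the flow with its own translates in time. A point selection argument and the localized avoidance principle show that it never visits a point twice. We deduce that the flow is smooth, convex, noncollapsed and uniformly two-convex, so that the prior classification of such flows by Angenent-Daskalopoulos-Sesum and Brendle-Choi applies.
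\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A family of hypersurfaces $M_t\subset\RR^{n+1}$ moves by mean curvature flow if its velocity equals its mean curvature vector,
\begin{equation}\label{eq_mcf}
\partial_t x=\bH(x).
\end{equation}
Magnifying a flow near a singularity produces in the limit an \emph{ancient} solution, i.e. one that exists for all sufficiently negative times. The simplest examples are the round shrinking spheres and cylinders
\begin{equation}\label{eq_round}
\big\{S^m(\sqrt{-2mt})\times\RR^{n-m}\big\}_{t<0},\qquad 1\leq m\leq n.
\end{equation}
Two further examples resemble the cylinder with $m=n-1$ for $t\to-\infty$. One is the \emph{bowl soliton} \cite{AW94}, a rotationally symmetric entire graph that moves by translation. The other is the compact \emph{ancient oval} from \cite{Whi03,HH16}.

Among convex solutions, these examples are characterized by two scale invariant conditions. Denote the principal curvatures by $\lambda_1\leq\ldots\leq\lambda_n$. A smooth flow with $H>0$ is \emph{noncollapsed} if for some $\alpha>0$ it has interior and exterior tangent balls of radius $\alpha/H$ at every point. It is \emph{uniformly two-convex} if $\lambda_1+\lambda_2\geq\beta H$ for some $\beta>0$.

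\begin{theorem}[{convex classification, Angenent-Daskalopoulos-Sesum \cite{ADS20} and Brendle-Choi \cite{BC21}}]\label{thm_convex_class}
Let $n\geq 3$, and let $\{M_t\}_{t<T}$ be a smooth ancient mean curvature flow of boundaries of convex sets in $\RR^{n+1}$ with $H>0$. If it is noncollapsed and uniformly two-convex, then up to scaling and space-time isometry it agrees for $t<T$ with the round shrinking $S^n$ or $S^{n-1}\times\RR$, the bowl soliton, or the ancient oval.\footnote{The compact case is \cite{ADS20}, and the noncompact strictly convex case is \cite{BC21}. Otherwise the flow splits off a line, and the cross section is pinched, hence a round sphere \cite{Ham94,HS15}.}
\end{theorem}

\subsection{Ancient asymptotically cylindrical flows}
Near a neck singularity of a general flow, a blowup limit is a priori neither convex nor smooth. It is only an \emph{integral Brakke flow} $\Mm=\{\mu_t\}$ in the sense of \cite{Bra78,Ilm94}. Such a flow is \emph{unit-regular} if all points of Gaussian density one are \emph{regular}, meaning that in a two-sided space-time neighborhood the flow is a smooth embedded solution of \eqref{eq_mcf} with multiplicity one. As in \cite{CHHW22}, an ancient flow is followed up to its extinction time, which may be infinite; we set $\mu_t=0$ afterwards. We write $\Mm_{X,r}$ for the image of $\Mm-X$ under $(x,t)\mapsto(x/r,t/r^2)$.

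\begin{definition}[{ancient asymptotically cylindrical flow, \cite{CHHW22}}]\label{def_aac}
An ancient unit-regular integral Brakke flow $\Mm$ in $\RR^{n+1}$ is \emph{asymptotically cylindrical} if for some sequence $R_i\to\infty$ the flows $\Mm_{0,R_i}$ converge to a rotation $\Cc$ of the multiplicity one flow \eqref{eq_round} with $m=n-1$.
\end{definition}

The purpose of this paper is to give a short proof of the following theorem, from which the mean-convex neighborhood conjecture for neck singularities was deduced in \cite{CHHW22}.

\begin{theorem}[{classification, Choi-Haslhofer-Hershkovits-White \cite{CHHW22}}]\label{thm_main}
Let $n\geq3$. The only ancient asymptotically cylindrical flows in $\RR^{n+1}$ are the round shrinking cylinders, the translating bowl solitons and the ancient ovals.
\end{theorem}

What Theorem \ref{thm_main} adds to Theorem \ref{thm_convex_class} is that smoothness, convexity, noncollapsing and uniform two-convexity all follow from the blowdown. We prove this implication directly. The main step is:

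\begin{theorem}[no return]\label{thm_no_return}
The time slices of the support of an ancient asymptotically cylindrical flow are pairwise disjoint.
\end{theorem}

\subsection{Relationship with prior proofs}
The original proof \cite{CHHW22}, which builds on the two-dimensional case \cite{CHH22}, starts from the rigidity of the cylinder and the uniqueness of its axis \cite{CIM15,CM15}. A spectral analysis on the cylinder then leads to two cases. One is settled by cap size estimates and a moving plane method for singular flows, and the other is reduced to \cite{ADS20} with the help of the first. Bamler-Lai \cite{BL25a,BL25b} later classified the ancient flows asymptotic to any of the cylinders \eqref{eq_round}. Their work rests on asymptotic expansions of arbitrarily high order, and is independent of Theorem \ref{thm_convex_class}.

The simplest prior proof we know of is due to Choi-Haslhofer \cite{CH26}. It takes as input the spectral dichotomy, the fine expansion and the barriers from Du-Zhu \cite{DZ22} and earlier work. For fast convergence, it carries out a second spectral analysis, for the difference from a best fitting bowl, and concludes with a cap size estimate and the strong maximum principle for Brakke flows. For slow convergence, it bounds the size of the cylindrical region and uses the first case to see that the flow is compact, smooth and noncollapsed.

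Our argument uses none of these ingredients. It involves no expansion on the cylinder, no shrinker barriers and no distinction between compact and noncompact flows, and it does not need \cite{CIM15,CM15}. We do not reprove Theorem \ref{thm_convex_class}, whose proof uses spectral methods in the convex setting. However, this is not an additional prerequisite. On the routes of both \cite{CHHW22} and \cite{CH26} one needs \cite{ADS20} to identify the compact solution with the oval from \cite{Whi03,HH16}, and \cite[Sec. 2]{ADS20} in turn invokes the uniqueness theorem of Brendle-Choi.

\subsection{Mean-convexity from avoidance}
Let us describe the idea behind Theorem \ref{thm_no_return} (no return). For a point $X=(x,t)$ on the flow, let $\rho(X)^2$ be the time that has passed since the flow first visited $x$. The cylinder visits each point only once, so $\rho$ is small compared to the scale of the blowdown. If $\rho$ does not vanish identically, we can thus select a point $X$ where it is positive and almost maximal at all scales simultaneously. Near $X$, the flow is disjoint from its translate in time by any amount $s$ somewhat larger than $\rho(X)^2$.

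Now zoom in to the smallest scale $r\geq\rho(X)$ at which the past of $X$ resembles a shrinking cylinder or sphere. There, the distance between the flow and its translate starts out comparable to $s/r$, and by avoidance it cannot get much smaller. This forces $\rho(X)\ll r$, and yields a limit flow whose speed is bounded below. If the limit is regular at $X$, then the flow cannot have returned to $x$. If it is singular at $X$, then it has a round tangent flow, and $r$ was not the smallest such scale.

The description of mean-convexity by disjoint time slices and an arrival time goes back to \cite{ES91,Whi00}. The closest precedent for our use of avoidance is the work of Chodosh-Choi-Mantoulidis-Schulze \cite{CCMS24}, who compare one-sided ancient flows with their own parabolic dilations. The point selection is in the spirit of Ekeland \cite{Eke74}, and our scale $r$ is a variant of the cylindrical scale from \cite{CHH22,CHHW22}.

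\subsection{Outline of the proof}
In Section \ref{sec_prelim}, we recall standard facts about Brakke flows.

In Section \ref{sec_tools}, we prove two local tools. The first is a version of Ilmanen's localized avoidance principle. The second says that a singular point near which $\bH$ does not vanish has a round tangent flow.

In Section \ref{sec_no_return}, we combine them to prove Theorem \ref{thm_no_return} (no return).

Finally, in Section \ref{sec_class}, we use the same blowup argument once more to verify the hypotheses of Theorem \ref{thm_convex_class} (convex classification).

\section{Preliminaries and notation}\label{sec_prelim}

We fix $n\geq3$, and write $B_r=B_r(0)$ and $P(X,r)=B_r(x)\times(t-r^2,t]$ for $X=(x,t)$. The Gaussian density ratios of a Brakke flow are
\begin{equation}\label{eq_theta}
\Theta(X,r)=(4\pi r^2)^{-n/2}\int e^{-|y-x|^2/4r^2}\,d\mu_{t-r^2}(y),
\end{equation}
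and its \emph{entropy} is their supremum over all $X$ and $r$. The entropy of \eqref{eq_round} equals $\Theta(0,1)$. It is strictly decreasing in $m$, and equals $4/e$ for $m=2$ \cite{Sto94,CM12}. Let $\Lambda$ be its value for $m=n-1$, so that $\Lambda<3/2$.

\begin{lemma}[entropy bound]
Ancient asymptotically cylindrical flows have entropy at most $\Lambda$.
\end{lemma}

\begin{proof}
Fix $X=(x,t)$ and $L<\infty$. By the localized monotonicity formula \cite[Ch. 4]{Eck04}, the quantity \eqref{eq_theta} with the factor $\big(1-(|y-x|^2-2nr^2)/(LR_i)^2\big)_+^3$ inserted in the integrand is nondecreasing in $r$. Compare a given $r$ with $(t+R_i^2)^{1/2}$, and let first $i\to\infty$ and then $L\to\infty$. This gives $\Theta(X,r)\leq\Lambda$.
\end{proof}

From now on, a \emph{flow} is a unit-regular integral Brakke flow $\{\mu_t\}_{t\in\RR}$ in $\RR^{n+1}$ with entropy at most $\Lambda$. A flow is \emph{round} if for $t<0$ it is a rotation of \eqref{eq_round}. In that case $m\in\{n-1,n\}$ and $\mu_t=0$ for $t\geq0$. We will use the following standard facts.

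\begin{enumerate}[(F1),leftmargin=*]
\item \emph{Monotonicity} \cite{Hui90,Ilm95,Whi97}. The ratio $\Theta(X,r)$ is nondecreasing in $r$, and if it is constant then $\Mm-X$ is selfsimilar for $t<0$. The density $\Theta(X)=\lim_{r\to0}\Theta(X,r)$ is upper semicontinuous, and the space-time support is the set $\{\Theta\geq1\}$. We denote the support again by $\Mm$, and its time slices by $M_t$. In particular, every $X\in\Mm$ is a limit of points of $\Mm$ at strictly earlier times.

\item \emph{Compactness and local regularity} \cite{Bra78,Ilm94,Whi05,SW20}. Every sequence of flows subconverges to a flow. If $\Mm^i\to\Mm$, then the supports converge locally in the Hausdorff sense, and the convergence is smooth with multiplicity one near every regular point of $\Mm$. Conversely, if $X_i\in\Mm^i$ converge to $X$, and $\Mm^i$ is smooth with $|A|\leq1/r$ in $P(X_i,r)$ for a fixed $r>0$, then $X$ is regular, because its density is an integer less than $2$.

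\item \emph{Tangent flows} \cite{Ilm95,Whi97}. A tangent flow at $X\in\Mm$ is a limit of $\Mm_{X,r_i}$ with $r_i\to0$. For $t<0$ it has the form $\sqrt{-t}\,\Sigma$, where $\Sigma$ is a \emph{shrinker}: a nonzero integral varifold that is stationary for the Gaussian area
\[
\int_\Sigma d\gamma,\qquad d\gamma=(4\pi)^{-n/2}e^{-|x|^2/4}\,d\mathcal{H}^n,
\]
or equivalently satisfies $\bH=-x^\perp/2$. Its Gaussian area is $\Theta(X)$. We call $\Sigma$ a \emph{tangent shrinker} at $X$. If $\bH\equiv0$, then $\Sigma$ is a stationary cone. If $\Sigma$ lies in a hyperplane, then the constancy theorem and $\Lambda<2$ give $\Theta(X)=1$, so $X$ is regular.

\item \emph{Dimension reduction} \cite{Fed70}, \cite[App. A]{Sim83}. If a tangent shrinker $\Sigma$ is singular, then one of its iterated tangent cones has the form $\Gamma\times\RR^{n-l}$ with $l\geq1$ and $\dim\sing\Sigma\leq n-l$. Here $\Gamma\subset\RR^{l+1}$ is an $l$-dimensional stationary cone of density at most $\Lambda$ that is singular exactly at its vertex.
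\end{enumerate}

We also need the usual cutoff functions. If $q\geq 1$, and $\sing\Sigma$ is empty or has dimension less than $n-q$, then there are Lipschitz functions $0\leq\eta_j\leq1$ with compact support in $\reg\Sigma$ such that
\begin{equation}\label{eq_cutoff}
\eta_j\to1\ \textrm{ on }\reg\Sigma,\qquad\int_\Sigma|\nabla\eta_j|^q\,d\gamma\to0.
\end{equation}
To obtain them, cover $\sing\Sigma\cap\bar B_{2j}$ by finitely many balls with $\sum r_k^{n-q}<1/j$, and take the minimum of the linear cutoffs around these balls and of a cutoff supported in $B_{2j}$. The estimate follows since the entropy bounds the area ratios.

\begin{lemma}[shrinkers]\label{lem_shrinkers}
If $\Sigma$ is a tangent shrinker of a flow, then $\int_\Sigma x\,d\gamma=0$, and $\reg\Sigma$ is connected and has full measure.
\end{lemma}

\begin{proof}
The first assertion is stationarity under translations. Next, a singular stationary cone in $\RR^2$ has at least three rays, counted with multiplicity, and thus density at least $3/2$. Hence $\dim\sing\Sigma\leq n-2$ by (F4). Multiplying test vector fields by the functions from \eqref{eq_cutoff} with $q=1$, we see that each component of $\reg\Sigma$ is itself a shrinker. Its Gaussian area is the density at the origin of the associated selfsimilar Brakke flow, which is at least $1$ by upper semicontinuity. Since $\Lambda<2$, there is only one component.
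\end{proof}

Finally, near a regular point with $\bH\neq0$ we choose the orientation with $H=|\bH|$. There the support is the graph $t=U(x)$ of a smooth \emph{arrival time} with $DU=\bH/H^2$. If $\Mm^i\to\Mm$, then by (F2) the same holds for $\Mm^i$ in a fixed space-time neighborhood of such a point, and the arrival times converge smoothly.

\section{Two tools for Brakke flows}\label{sec_tools}

In this section, we prove two local results that hold for all flows.

\subsection{Localized avoidance}
The following is a form of Ilmanen's localized avoidance principle, c.f. \cite[App. C]{CCMS24}. In our setting it has a short direct proof by a two-point maximum principle with reflected frames, as in \cite{And12}. Set
\begin{equation}\label{eq_u}
u(x,t)=4n-|x|^2-3nt.
\end{equation}
For $t\in[-1,1]$ we have $u\leq7n$ and $\{u\geq0\}\subset B_{2n}$, and $u\geq n/2$ on $B_1$.

\begin{proposition}[localized avoidance]\label{prop_avoid}
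If two flows $\Mm,\Mm'$ have no common point in $\bar B_{2n}\times[-1,1]$, then for all $t\in[-1,1]$ we have
\begin{equation}
\dist(M_t\cap B_1,M_t'\cap B_1)\geq\tfrac1{14}\dist(M_{-1}\cap B_{2n},M'_{-1}\cap B_{2n}).
\end{equation}
\end{proposition}

\begin{proof}
Consider the compact set of all $(x,y,t)$ with $t\in[-1,1]$, $x\in M_t$, $y\in M'_t$ and $u(x,t),u(y,t)\geq0$. On this set the function $u(x,t)u(y,t)/|x-y|^2$ is continuous. By the bounds for $u$, it suffices to show that a positive maximum $1/\kappa$ can only be attained at $t=-1$.

Suppose towards a contradiction that it is attained at $(x,y,t)$ with $t>-1$. Then
\[
F=|x-y|^2-\kappa\,u(x,t)u(y,t)
\]
vanishes at this triple, and is nonnegative at all nearby pairs of points on the two flows at the same or earlier times. Abbreviate $w=x-y$, $a=u(x,t)$ and $b=u(y,t)$, so that $|w|^2=\kappa ab$, and consider
\[
p=D_xF=2(w+\kappa bx),\qquad q=D_yF=2(-w+\kappa ay).
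\]
The convex function $F(\cdot,y,t)$ vanishes at $x$ and is negative at $y$, so $p\neq0$. Let $\sigma$ be the reflection across $w^\perp$. From $2x\cdot w=|w|^2+b-a$ we get $\sigma x=y+(a-b)w/|w|^2$, and hence
\begin{equation}\label{eq_reflect}
\sigma p=\tfrac ba\,q.
\end{equation}

We first show that both points are regular. Take tangent shrinkers $\Sigma$ at $(x,t)$ and $\Sigma'$ at $(y,t)$ along the same sequence of scales. Expanding $F\geq0$ to first order gives $p\cdot\xi+q\cdot\zeta\geq0$ for all $\xi\in\reg\Sigma$ and $\zeta\in\reg\Sigma'$. By Lemma \ref{lem_shrinkers} (shrinkers) this function has integral zero over $\Sigma\times\Sigma'$, so it vanishes identically. Thus $\Sigma$ and $\Sigma'$ lie in hyperplanes, and both points are regular by (F3). The tangent spaces are $p^\perp$ and $q^\perp$.

Let $e_1,\ldots,e_n$ be an orthonormal basis of $p^\perp$. By \eqref{eq_reflect} the vectors $\sigma e_k$ form an orthonormal basis of $q^\perp$. Differentiate $F$ once along the two flows, and twice along the pairs of geodesics with initial velocities $v_k=(e_k,\sigma e_k)$. This gives
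\[
\partial_tF+p\cdot\bH+q\cdot\bH'\leq0\leq\sum_kD^2F(v_k,v_k)+p\cdot\bH+q\cdot\bH'.
\]
Here $\partial_tF=3n\kappa(a+b)$, and
\[
D^2F(v_k,v_k)=2\kappa(a+b)+\frac{8(w\cdot e_k)^2}{|w|^2}-8\kappa(x\cdot e_k)(y\cdot\sigma e_k).
\]
The relations $p\cdot e_k=q\cdot\sigma e_k=0$ say that $\kappa b\,x\cdot e_k=\kappa a\,y\cdot\sigma e_k=-w\cdot e_k$, so the last two terms cancel. We arrive at $3n\kappa(a+b)\leq2n\kappa(a+b)$, which is absurd. This proves the proposition.
\end{proof}

\subsection{Tangent flows at mean-convex points}
We call $X\in\Mm$ a \emph{mean-convex point} if $\bH\neq0$ at all regular points in some neighborhood of $X$. The goal of this subsection is the following local counterpart of White's results for compact mean-convex initial data \cite{Whi03,Whi15}.

\begin{proposition}[round tangent flows]\label{prop_round}
Let $X$ be a singular mean-convex point of a flow. Then every tangent shrinker at $X$ is round or a stationary cone, and at least one of them is round.
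\end{proposition}

The main point is to deal with cones. The next proof extracts a positive Jacobi field, in the manner of \cite{Sim87} and \cite[Sec. 3.3]{CHHW22}, and then uses $|A|$ as a test function, as in \cite{SSY75,CM12,Zhu20}. We write $\Ll=\Delta-\frac12x\cdot\nabla$.

\begin{lemma}[stationary cones]\label{lem_cones}
If all tangent shrinkers at a mean-convex point $X$ are stationary cones, then $X$ is regular.
\end{lemma}

\begin{proof}
Assume $X=0$, and let $\bar M_\tau=e^{\tau/2}M_{-e^{-\tau}}$. In any fixed ball, for $\tau$ large, the mean curvature $\bar H$ of its regular part is positive, and its normal time derivative is
\begin{equation}\label{eq_H}
\partial_\tau\bar H=\Ll\bar H+(|A|^2-\tfrac12)\bar H.
\end{equation}

\emph{Step 1. There is a tangent shrinker $\Sigma$ such that all Lipschitz functions $\psi$ with compact support in $\reg\Sigma$ satisfy}
\begin{equation}\label{eq_stab}
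\int(|A|^2-\tfrac12)\psi^2\,d\gamma\leq\int|\nabla\psi|^2\,d\gamma.
\end{equation}

Call $x\in\bar M_\tau\cap\bar B_1$ \emph{thick} if $\Mm_{0,e^{-\tau/2}}$ is smooth with $|A|\leq1/r_0$ in $P((x,-1),r_0)$. Every tangent shrinker is a cone, so it has regular points in $B_1$. By (F2) we can thus fix $r_0>0$ such that thick points exist for all large $\tau$. Let $h(\tau)\in(0,\sqrt n/r_0]$ be the supremum of $\bar H$ over the thick points. Choose $\tau_i\to\infty$ with $h(\tau)\leq2h(\tau_i)$ for all $\tau\geq\tau_i$. Along a subsequence, $\bar M_{\tau_i+s}$ converges to a stationary cone $\Sigma$ that does not depend on $s$.

Writing $\bar M_{\tau_i+s}$ as a graph, we view
\[
\phi_i(\cdot,s)=\bar H(\cdot,\tau_i+s)/h(\tau_i)
\]
as positive functions on domains that exhaust $\reg\Sigma\times\RR$. They solve linear parabolic equations whose coefficients converge smoothly to those of \eqref{eq_H} on $\Sigma$. By (F2), for bounded $s$ the thick points accumulate only in the compact set $Q=\{x\in\Sigma\cap\bar B_1:\dist(x,\sing\Sigma)\geq r_0/2\}$. So if $Q'\subset\reg\Sigma$ is a compact neighborhood of $Q$ and $S<\infty$, then for $i$ large
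\[
\max_{Q'}\phi_i(\cdot,0)\geq1,\qquad\min_{Q'}\phi_i(\cdot,s)\leq2\quad(0\leq s\leq S).
\]
Since $\reg\Sigma$ is connected, the parabolic Harnack inequality gives $\phi_i\leq C(Q')$ on $Q'\times[-1,S-1]$ for $i$ large. The constant does not depend on $S$, as the limit equation is autonomous. Hence a subsequence converges smoothly to a solution $\phi\geq0$ of \eqref{eq_H} on $\reg\Sigma\times(-1,\infty)$, which is bounded on each $Q'\times(-1,\infty)$ and is not identically zero at $s=0$. By the strong maximum principle, $\phi>0$ for $s>0$. Integrating by parts, we get
\begin{align*}
\frac d{ds}\int\psi^2\log\phi\,d\gamma
&=\int\Big(\psi^2|\nabla\log\phi|^2-2\psi\nabla\psi\cdot\nabla\log\phi+(|A|^2-\tfrac12)\psi^2\Big)d\gamma\\
&\geq\int\Big((|A|^2-\tfrac12)\psi^2-|\nabla\psi|^2\Big)d\gamma.
\end{align*}
The last integral is independent of $s$, while $\int\psi^2\log\phi\,d\gamma$ is bounded above. This yields \eqref{eq_stab}.

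\emph{Step 2. The cone $\Sigma$ is flat.}

Applying \eqref{eq_stab} to $\psi(x/\eps)$ and letting $\eps\to0$ gives the stability inequality $\int|A|^2\psi^2\leq\int|\nabla\psi|^2$ for the unweighted measure. It passes to the regular parts of iterated tangent cones. By Simons' theorem \cite{Sim68}, a stable minimal hypercone of dimension $2\leq l\leq6$ that is smooth away from its vertex is flat. Hence, by (F4), the set $\sing\Sigma$ is empty or has dimension at most $n-7$, and \eqref{eq_cutoff} is available with $q=4$.

On a minimal cone, Simons' identity and $x\cdot\nabla|A|^2=-2|A|^2$ give
\[
\tfrac12\Ll|A|^2=|\nabla A|^2-|A|^4+\tfrac12|A|^2,
\]
and we have $|\nabla A|^2\geq(1+\frac2n)|\nabla|A||^2$ by \cite{SSY75}. Let $\eta$ be Lipschitz with compact support in $\reg\Sigma$. Taking $\psi=|A|\eta$ in \eqref{eq_stab} and integrating the cross term by parts, we obtain
\begin{equation}\label{eq_kato}
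\frac2n\int|\nabla|A||^2\eta^2\,d\gamma\leq\int|A|^2|\nabla\eta|^2\,d\gamma.
\end{equation}
Inserting this back into \eqref{eq_stab} gives $\int|A|^4\eta^2\,d\gamma\leq C\int|A|^2(\eta^2+|\nabla\eta|^2)\,d\gamma$. Replacing $\eta$ by $\eta^2$ and using the Cauchy-Schwarz inequality, we infer that
\[
\int|A|^4\eta^4\,d\gamma\leq C\int(\eta^4+|\nabla\eta|^4)\,d\gamma.
\]
With $\eta=\eta_j$ this shows that $|A|\in L^4(\gamma)$. The right hand side of \eqref{eq_kato} for $\eta=\eta_j$ therefore tends to zero. Thus $|A|$ is constant, and by homogeneity it vanishes. Since $\reg\Sigma$ is connected, $\Sigma$ lies in a hyperplane, and $X$ is regular by (F3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_round}]
Let $\Sigma$ be a tangent shrinker at $X$. By smooth convergence, near each point of $\reg\Sigma$ we have $H\geq0$ for a suitable local orientation. Moreover, $\Ll H+(|A|^2-\frac12)H=0$, and $\reg\Sigma$ is connected. By the strong maximum principle, $\bH$ vanishes either everywhere or nowhere on $\reg\Sigma$. In the first case $\Sigma$ is a stationary cone.

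In the second case, every point $(x,-1)$ of the tangent flow is mean-convex. Since $\bH$ is bounded near this point, all tangent shrinkers there are stationary cones, and the point is regular by Lemma \ref{lem_cones} (stationary cones). So $\Sigma$ is a smooth complete embedded shrinker with $H>0$ and polynomial volume growth. By Huisken \cite{Hui90} and Colding-Minicozzi \cite[Thm. 10.1]{CM12}, the only such shrinkers are the round spheres and cylinders.

Finally, since $X$ is singular, Lemma \ref{lem_cones} shows that the second case occurs for at least one $\Sigma$.
\end{proof}

\section{Mean-convexity without assuming smoothness}\label{sec_no_return}

In this section, we prove Theorem \ref{thm_no_return} (no return).

\subsection{Good scales}
The next definition records the properties of round flows that we need. Let $W=\bar B_{2n}\times[-3,-1]$.

\begin{definition}[good scale]
A number $r>0$ is a \emph{good scale} for $\Mm$ at $X$ if:
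\begin{enumerate}[(G1)]
\item All points of $\Mm_{X,r}\cap W$ are regular, with $H>\frac13$ and $\lambda_1+\lambda_2>\frac1{2n}$.
\item Any two distinct points $(x,t),(x',t')\in\Mm_{X,r}\cap W$ satisfy $|t-t'|<3|x-x'|$.
\end{enumerate}
\end{definition}

\begin{lemma}[good scales]\label{lem_good}
For a round flow, every scale is good at the origin. If $\Mm^i\to\Mm$ and $X_i\to0$, and $r$ is a good scale for $\Mm$ at the origin, then for $i$ large $r$ is a good scale for $\Mm^i$ at $X_i$.
\end{lemma}

\begin{proof}
The support of a round flow is the graph of $U(x)=-|\bar x|^2/2m$, where $\bar x$ is the projection of $x$ to an $(m+1)$-dimensional subspace. On the convex set $\{U\geq-3\}$ we have $|DU|\leq\sqrt{6/m}<3$, and in $W$ we have $\lambda_1+\lambda_2\geq1/\sqrt{6n}$. This gives the first assertion.

For the second assertion, (G1) follows from (F2). If (G2) failed along a subsequence, the two points would subconverge to points of $\Mm_{0,r}\cap W$. These coincide, by (G2) for $\Mm$. But in a small ball around the common limit the arrival times satisfy $|DU_i|<3$, a contradiction.
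\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}[blowup at the smallest good scale]\label{prop_key}
Let $\Mm^i$ be flows, and let $\rho_i\in[0,1]$ and $\delta_i\to0$. Suppose that:
\begin{enumerate}[\upshape(i)]
\item The points $(0,0)$ and $(0,-\rho_i^2)$ lie in $\Mm^i$.
\item The scale $1$ is good for $\Mm^i$ at the origin, but no scale in $[\rho_i,\frac12)$ is.
\item If $(x,t)$ and $(x,t-s)$ lie in $\Mm^i$, where $(x,t)\in\bar B_{2n}\times[-1,1]$ and $0\leq s\leq2$, then $\sqrt s\leq\rho_i+\delta_i$.
\end{enumerate}
Then, after passing to a subsequence, $\rho_i=0$ for all $i$, and $\Mm^i$ converges to a flow for which the origin is a regular point with $\bH\neq0$.
\end{proposition}

\begin{proof}
Pass to a subsequence such that $\Mm^i\to\Nn$ and $\rho_i\to\rho$. We claim that
\begin{equation}\label{eq_lip}
s\leq42\,|x-y|
\end{equation}
whenever $(x,t),(y,t-s)\in\Nn$ with $x,y\in B_1$, $|t|<1$ and $\rho^2<s<2$.

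Indeed, approximate these points by $(x_i,t_i),(y_i,t_i-s_i)\in\Mm^i$. For $i$ large we have $(\rho_i+\delta_i)^2<s_i<2$. Hence, by (iii), the flows $\Mm^i$ and $\Mm^i+(0,s_i)$ have no common point in $\bar B_{2n}\times[-1,1]$. Their time $-1$ slices are $M^i_{-1}$ and $M^i_{-1-s_i}$, which by (G2) have distance at least $s_i/3$ in $B_{2n}$. Proposition \ref{prop_avoid} (localized avoidance) gives $|x_i-y_i|\geq s_i/42$, and the claim follows.

By (i), both $(0,0)$ and $(0,-\rho^2)$ lie in $\Nn$. By (F1) there are points $(y_k,-s_k)\in\Nn$ with $s_k>\rho^2$ that converge to $(0,-\rho^2)$. Then $s_k\leq42|y_k|\to0$ by \eqref{eq_lip}, so $\rho=0$.

Thus \eqref{eq_lip} holds for all small $s>0$. Following a normal trajectory, we see that $|\bH|\geq1/42$ at all regular points of $\Nn$ in $B_1\times(-1,1)$. In particular, the origin is a mean-convex point of $\Nn$.

Suppose it is singular. By Proposition \ref{prop_round} (round tangent flows), some tangent flow at the origin is round. By Lemma \ref{lem_good} (good scales), some $\theta<\frac12$ is then a good scale at the origin for $\Nn$, and hence also for $\Mm^i$ if $i$ is large. Since $\rho_i\to0$, this contradicts (ii).

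So the origin is a regular point of $\Nn$ with $\bH\neq0$. In a fixed neighborhood of it, $\Mm^i$ is the graph of an arrival time for $i$ large. This graph contains $(0,0)$ and $(0,-\rho_i^2)$, so $\rho_i=0$. This proves the proposition.
\end{proof}

\subsection{Point selection}
We write $\|X\|=|x|+|t|^{1/2}$, and note that this satisfies the triangle inequality.

\begin{proof}[Proof of Theorem \ref{thm_no_return}]
Suppose towards a contradiction that $\Mm$ contains $(x_0,t_0)$ and $(x_0,t_0-s_0)$ for some $s_0>0$. Let $\Mm^i=\Mm_{0,R_i}\to\Cc$ be as in Definition \ref{def_aac}, and let $Y_i=(x_0/R_i,t_0/R_i^2)\to0$. On $\Mm^i$ consider the upper semicontinuous function
\[
f_i(x,t)=\max\{\rho\in[0,1]:(x,t-\rho^2)\in\Mm^i\}.
\]
For $i$ large we have $f_i(Y_i)>0$. Since the support of $\Cc$ is a graph over $\RR^{n+1}$, the convergence of supports gives
\[
\eps_i:=\max\{f_i(X):X\in\Mm^i,\ \|X\|\leq1\}\to0.
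\]

Let $X_i$ maximize $f_i(X)-\sqrt{\eps_i}\,\|X-Y_i\|$ among all $X\in\Mm^i$ with $\|X\|\leq1$. The maximum is positive. Hence $f_i(X_i)>0$ and $\|X_i-Y_i\|\leq\sqrt{\eps_i}$, so $X_i\to0$. Moreover, by the triangle inequality,
\begin{equation}\label{eq_select}
f_i(X)\leq f_i(X_i)+\sqrt{\eps_i}\,\|X-X_i\|\qquad(X\in\Mm^i,\ \|X\|\leq1).
\end{equation}

By Lemma \ref{lem_good} (good scales), any fixed scale is good for $\Mm^i$ at $X_i$ once $i$ is large. Among the good scales $r\geq f_i(X_i)$, choose one, $r_i$, that is at most twice their infimum. Then $r_i\to0$.

We apply Proposition \ref{prop_key} (blowup at the smallest good scale) to the flows $\Mm^i_{X_i,r_i}$, with
\[
\rho_i=f_i(X_i)/r_i\in(0,1],\qquad\delta_i=(2n+1)\sqrt{\eps_i}.
\]
Conditions (i) and (ii) hold by construction. A point $(x,t)$ as in (iii) corresponds to a point $X\in\Mm^i$ with $\|X-X_i\|\leq(2n+1)r_i$. For $i$ large we have $\|X\|\leq1$ and $r_i\sqrt s\leq1$, so $r_i\sqrt s\leq f_i(X)$, and (iii) follows from \eqref{eq_select}. The proposition yields $\rho_i=0$ along a subsequence. This contradiction proves the theorem.
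\end{proof}

\section{Classification of ancient asymptotically cylindrical flows}\label{sec_class}

In this section, we prove Theorem \ref{thm_main} (classification). Throughout, $\Mm$ is an ancient asymptotically cylindrical flow that is not a round shrinking cylinder.

\subsection{Estimates at regular points}
Let $X\in\Mm$ be regular. By Lemma \ref{lem_good} (good scales), $R_i$ is a good scale at $X$ for $i$ large. Very small scales are not good, since $\Mm_{X,r}$ converges to a static plane as $r\to0$. We can thus fix a good scale $r(X)$ that is at most twice the infimum of all good scales at $X$.

\begin{proposition}[curvature estimates]\label{prop_est}
There is a constant $c>0$ such that at every regular point $X=(x,t)\in\Mm$:
\begin{enumerate}[\upshape(i)]
\item $c\leq r(X)H(X)\leq c^{-1}$,
\item both open balls of radius $c\,r(X)$ tangent to $M_t$ at $x$ are disjoint from $M_t$,
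\item $\lambda_1(X)\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_i$ be any sequence of regular points. By Theorem \ref{thm_no_return} (no return), the flows $\Mm_{X_i,r(X_i)}$ satisfy the hypotheses of Proposition \ref{prop_key} (blowup at the smallest good scale) with $\rho_i=\delta_i=0$. So a subsequence converges near the origin, smoothly and with multiplicity one, to a flow $\Nn$ with $H>0$. Along this subsequence (i) and (ii) hold with a uniform constant. Since the sequence was arbitrary, this proves (i) and (ii).

For (iii) we argue as in \cite{Whi03,HK17}. By (i) and (ii), the infimum $a$ of $\lambda_1/H$ over all regular points is finite. Suppose $a<0$, and choose $X_i$ to be a minimizing sequence. Near the origin of $\Nn$ the tensor $S=A-aHg$ is nonnegative, and it has a kernel at the origin. In evolving orthonormal frames it satisfies $\partial_tS=\Delta S+|A|^2S$. By Hamilton's strong maximum principle \cite[Sec. 8]{Ham86}, at some earlier time the kernel of $S$ is a nontrivial parallel distribution. This kernel is the eigenspace of $\lambda_1=aH<0$, whereas $\lambda_n>0$. The plane spanned by a vector in a parallel distribution and a vector orthogonal to it has zero sectional curvature. Hence $\lambda_1\lambda_n=0$ by the Gauss equation, a contradiction.
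\end{proof}

\subsection{Smoothness and convexity}

\begin{proposition}[smoothness and convexity]\label{prop_convex}
The support of $\Mm$ is the graph of a continuous function $U:\RR^{n+1}\to\RR$ whose superlevel sets $K_t=\{U\geq t\}$ are convex. For $t<T:=\sup U$ the flow is smooth and $M_t=\partial K_t$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm_no_return} (no return), the support is the graph of a function $U$ on a set $\Omega\subseteq\RR^{n+1}$. If $(x_0,t_0)\in\Mm$ is regular, then $H>0$ there, so $U$ is defined and smooth near $x_0$, with $DU\neq0$.

Now let $X_0=(x_0,t_0)\in\Mm$ be singular. It is a mean-convex point, so Proposition \ref{prop_round} (round tangent flows) applies. By Proposition \ref{prop_est} (curvature estimates) we have $|A|\leq H$. A tangent shrinker that is a stationary cone would thus be flat, and $X_0$ would be regular. A cylindrical tangent flow would give $\Theta(X_0,r)\equiv\Lambda$, and by (F1) the flow $\Mm$ would be a round shrinking cylinder. So every tangent flow at $X_0$ is the round shrinking sphere. Rescaling by $|x-x_0|$ and using (F2), we see that $U$ is defined at all $x$ near $x_0$, and that
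\begin{equation}\label{eq_max}
U(x)=t_0-\big(\tfrac1{2n}+o(1)\big)|x-x_0|^2\qquad(x\to x_0).
\end{equation}
Altogether, $\Omega$ is open and $U$ is continuous.

Suppose $\Omega\neq\RR^{n+1}$, and follow a segment from a point of $\Omega$ to its first point outside of $\Omega$. Since the graph is closed, $U$ tends to $+\infty$ or $-\infty$ along the segment. So for $i$ large it takes one of the values $\pm R_i^2$ there. Passing to the blowdown, we find that $\Cc$ contains $(0,1)$ or $(0,-1)$, which is false. Hence $\Omega=\RR^{n+1}$.

Next, let $x,y\in K_t$, and suppose that the minimum $s$ of $U$ on the segment $[x,y]$ is less than $t$. Let $z$ be any point where it is attained. By \eqref{eq_max} the point $(z,s)$ is regular, and the segment is tangent to $M_s$ at $z$. Since $\lambda_1\geq0$, near $z$ the set $K_s$ is the epigraph of a nonnegative convex function over the tangent plane. The segment lies both in this plane and in $K_s$, so near $z$ it lies in $M_s$. Hence the set of minimum points is open and closed in $[x,y]$, contradicting $U(x)>s$. This shows that $K_t$ is convex.

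Finally, if $(x_0,t_0)$ is singular, then by \eqref{eq_max} the point $x_0$ is isolated in the convex set $K_{t_0}$. Hence $K_{t_0}=\{x_0\}$ and $t_0=T$. For $t<T$ all points are thus regular, and $M_t=\partial K_t$ because $DU\neq0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_convex} (smoothness and convexity) and Proposition \ref{prop_est} (curvature estimates), the flow $\{M_t\}_{t<T}$ is smooth and convex with $H>0$, and it is noncollapsed with $\alpha=c^2$.

To prove uniform two-convexity, fix $X\in\Mm$ with time less than $T$, and consider $\Mm_{X,r(X)}$ in the compact region $\{u\geq0,\,-1\leq t\leq0\}$, with $u$ as in \eqref{eq_u}. Since $(\partial_t-\Delta)A=|A|^2A$ and $\lambda_1+\lambda_2$ is the smallest trace of $A$ over a two-plane, $\lambda_1+\lambda_2$ is a nonnegative supersolution of the heat equation in the barrier sense. On the other hand, $(\partial_t-\Delta)u=-n<0$. The inequality
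\[
\lambda_1+\lambda_2\geq\frac{u}{14n^2}
\]
holds where $u=0$, and by (G1) it holds at $t=-1$. By the maximum principle it holds at the origin. Scaling back, we obtain
\[
(\lambda_1+\lambda_2)(X)\geq\frac{2}{7n\,r(X)}\geq\frac{2c}{7n}H(X).
\]

Hence, for $t<T$ the flow agrees with one of the solutions from Theorem \ref{thm_convex_class} (convex classification). By unit-regularity, $T$ is the extinction time of that solution. The sphere is excluded by the blowdown, and the cylinder by our standing assumption. We conclude that $\Mm$ is a translating bowl soliton or an ancient oval.
\end{proof}

\end{document}
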